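\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bW}{\mathbf{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tH}{\tilde{\mathbf{H}}_1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An Elementary Derivation of the Eigenvalue Density and Ergodic Capacity of Amplify-and-Forward MIMO Dual-Hop Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Jin, McKay, Zhong and Wong on the exact unordered eigenvalue density of the amplify-and-forward (AF) MIMO dual-hop channel, and hence of their ergodic capacity formula. The original proof starts from known eigenvalue distributions of correlated Wishart matrices, and treats the full-rank and rank-deficient cases separately. We instead use a trace identity which recovers the mean spectrum of a unitarily invariant matrix from one diagonal entry and the characteristic polynomial of the complementary submatrix. The identity follows from the fundamental theorem of calculus. Given the second hop, the entry and the submatrix are independent, so that only the density of a sum of exponential variables and one expected determinant are required. A single argument covers all antenna configurations, with no use of the Harish-Chandra--Itzykson--Zuber integral, group characters or supersymmetry.
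\end{abstract}

\section{Introduction}\label{sec:intro}

An amplify-and-forward (AF) relay rescales what it receives and retransmits it without decoding. When all terminals carry several antennas, the resulting multiple-input multiple-output (MIMO) link is described by a product of two random matrices, and the second of these also colors the noise. The ergodic capacity is determined by the probability density function (p.d.f.) of an unordered eigenvalue of the whitened channel. For Rayleigh fading and any finite numbers of antennas, Jin, McKay, Zhong and Wong found this p.d.f.\ in closed form \cite[Theorem 1]{Jin10}. Their theorem is the subject of this paper.

Given the second hop, the relevant matrix is a semi-correlated Wishart or pseudo-Wishart matrix, and the difficulty lies in finding its eigenvalue p.d.f. In \cite{Jin10}, one range of dimensions is taken from \cite{Alfano04}. The other is obtained by integrating all but one variable out of a joint eigenvalue p.d.f.\ from \cite{Smith03}. The standard derivation of such joint p.d.f.s uses the Harish-Chandra--Itzykson--Zuber (HCIZ) integral. Following \cite{Akemann13}, Kuijlaars and Stivigny \cite{Kuijlaars14} put this route in a compact and general form, still based on the HCIZ integral. Their result applies directly when the number of source antennas is at least the rank of the second hop. The other configurations can be reached through the densities of interlacing eigenvalues \cite{Kuijlaars16}. Alternative routes to Wishart eigenvalue densities use character expansions, with a limiting argument for rectangular matrices \cite{Simon04}, or the derivative principle, which is again tied to the HCIZ integral \cite{KieburgZhang,Kumar20}. The derivation in \cite{Recher12} avoids the joint p.d.f., as ours does, but relies on Grassmann integration and the superbosonization formula.

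In this paper we prove the theorem without these tools and without distinguishing cases. We first establish a trace identity for unitarily invariant matrices, which involves only the $(1,1)$ entry and the submatrix left by deleting the first row and column. For a Gram matrix with independent columns these two objects are independent, and the conditional p.d.f.\ follows by integration by parts in one variable. It is then averaged over the second hop, essentially as in \cite{Jin10}. The only eigenvalue distribution which we quote is the classical one for an \emph{uncorrelated} Wishart matrix, which \cite{Jin10} also takes as given.

Section \ref{sec:model} describes the channel. Section \ref{sec:rmt} states two lemmas and the theorem, and relates each to earlier work. The capacity formula is deduced in Section \ref{sec:cap}, and Section \ref{sec:conc} concludes. The three proofs are given in full in the Appendix.

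\section{System Model}\label{sec:model}

We use the model of \cite{Jin10}. A source with $n_s$ antennas reaches a destination with $n_d$ antennas only through a half-duplex relay with $n_r$ antennas. The destination observes
\begin{align}
\mathbf{y}=\sqrt{a}\,\bH_2\left(\bH_1\mathbf{x}+\mathbf{z}_r\right)+\mathbf{z}_d,
\qquad a=\frac{\alpha}{n_r(1+\rho)},
\end{align}
where $\rho>0$ is the source power and $\alpha>0$ is the relay gain. The channels $\bH_1\in\mathbb{C}^{n_r\times n_s}$ and $\bH_2\in\mathbb{C}^{n_d\times n_r}$ and the noise vectors $\mathbf{z}_r,\mathbf{z}_d$ are independent, with independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$ entries. The input $\mathbf{x}$ is Gaussian with covariance $(\rho/n_s)\bI$. With channel knowledge at the destination only, the ergodic capacity is
\begin{align}\label{eq:cap0}
C(\rho)=\frac12E\left\{\log_2\det\left(\bI+\frac{\rho a}{n_s}\bW\right)\right\},
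\qquad
\bW=\bH_1^\dag\bH_2^\dag\left(\bI+a\bH_2\bH_2^\dag\right)^{-1}\bH_2\bH_1 .
\end{align}

Put $q=\min(n_r,n_d)$, $p=\max(n_r,n_d)$ and $s=\min(n_s,q)$. The nonzero eigenvalues $0<t_1<\cdots<t_q$ of $\bH_2^\dag\bH_2$ have the joint p.d.f.\ \cite{James64,Telatar99}
\begin{align}\label{eq:lue}
\mathcal{K}\,\Delta(t)^2\prod_{i=1}^q t_i^{p-q}e^{-t_i},
\qquad \Delta(t)=\prod_{i<j}(t_j-t_i),
\qquad \mathcal{K}^{-1}=\prod_{i=1}^q(q-i)!\,(p-i)! .
\end{align}
Let the columns of $\mathbf{V}\in\mathbb{C}^{n_r\times q}$ be corresponding orthonormal eigenvectors. Then $\tH=\mathbf{V}^\dag\bH_1$ is a $q\times n_s$ matrix with i.i.d.\ $\mathcal{CN}(0,1)$ entries, independent of $\bH_2$, and
\begin{align}\label{eq:W}
\bW=\tH^\dag\bL\tH,\qquad \bL=\diag(\beta_1,\ldots,\beta_q),\qquad \beta_i=\frac{t_i}{1+at_i}.
\end{align}
Almost surely, the $\beta_i$ are distinct and positive and $\bW$ has rank $s$. An \emph{unordered eigenvalue} $\lambda$ of $\bW$ is one of its $s$ positive eigenvalues, chosen uniformly at random. In terms of its p.d.f.\ $f_\lambda$,
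\begin{align}\label{eq:cap1}
C(\rho)=\frac s2\int_0^\infty\log_2\left(1+\frac{\rho a}{n_s}\lambda\right)f_\lambda(\lambda)\,d\lambda .
\end{align}

\section{Random Matrix Theory Results}\label{sec:rmt}

We reach $f_\lambda$ through two lemmas. The first is the trace identity on which the proof rests.

\begin{lemma}\label{lem:trace}
Let $\bW$ be any $n\times n$ random Hermitian matrix whose entries have finite moments of all orders, and whose distribution is invariant under unitary conjugation. Let $\xi$ be its $(1,1)$ entry, and let $\bB$ be the submatrix obtained by deleting the first row and column. If $\varphi:\mathbb{R}\to\mathbb{R}$ is smooth and bounded, with bounded derivatives, then
\begin{align}\label{eq:trace}
E\left\{\tr\varphi'(\bW)\right\}=\frac1{(n-1)!}\,
E\left\{\left.\frac{d^n}{d\lambda^n}\Big[\varphi(\lambda)\det(\lambda\bI-\bB)\Big]\right|_{\lambda=\xi}\right\},
\end{align}
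where the determinant is $1$ when $n=1$.
\end{lemma}
\begin{IEEEproof}
Given in Appendix \ref{app:trace}.
\end{IEEEproof}

The lemma allows repeated eigenvalues, which is why rank-deficient matrices will need no separate treatment. We are not aware of an earlier statement of (\ref{eq:trace}), but the ideas behind it have precedents. The calculus step in the proof is an instance of the Hermite--Genocchi formula for divided differences \cite{deBoor05}. The link between that formula and the law of $\xi$ is Okounkov's observation that, for a fixed spectrum, $\xi$ has a spline density (see \cite{Olshanski13}). The derivative principle of Faraut and of Christandl \emph{et al.}\ (see \cite{KieburgZhang}) also passes from diagonal entries to eigenvalues, at the level of joint p.d.f.s.

For integers $k\ge0$, define
\begin{align}\label{eq:pi}
\pi_k(\lambda)=
\begin{cases}
\dfrac{\lambda^{n_s-q+k-1}}{\Gamma(n_s-q+k)}, & n_s-q+k\ge1,\\[2mm]
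0, & \text{otherwise}.
\end{cases}
\end{align}

\begin{lemma}\label{lem:cond}
Fix distinct positive numbers $\beta_1,\ldots,\beta_q$. An unordered eigenvalue of $\tH^\dag\bL\tH$ has the p.d.f.
\begin{align}\label{eq:cond}
f_{\lambda|\bL}(\lambda)=\frac1s\sum_{k=q-s+1}^q c_k(\lambda)\,\pi_k(\lambda),\qquad\lambda>0,
\end{align}
where $c_1(\lambda),\ldots,c_q(\lambda)$ solve the interpolation problem
\begin{align}\label{eq:interp}
\sum_{k=1}^q c_k(\lambda)\,\beta_i^{k-1}=\beta_i^{q-n_s-1}e^{-\lambda/\beta_i},\qquad i=1,\ldots,q .
\end{align}
\end{lemma}
\begin{IEEEproof}
Given in Appendix \ref{app:cond}.
\end{IEEEproof}

Solving (\ref{eq:interp}) by cofactors gives \cite[Lemma 1]{Jin10}, and equivalent formulas appear in \cite{Alfano04} and, for $n_s\ge q$, in \cite{Recher12}. Our contribution is the derivation. It shows that the derivative of $f_{\lambda|\bL}$ is proportional to the product of $E\{\det(\lambda\bI-\bB)\}$ and the $n_s$th derivative of the p.d.f.\ of $\xi$. Related formulas for the kernels of P\'olya ensembles have been obtained by biorthogonalizing the joint p.d.f.\ \cite{Kieburg17}. Here the product form comes directly from the independence of $\xi$ and $\bB$.

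Averaging over $\bL$ gives the main result.

\begin{theorem}[Jin, McKay, Zhong and Wong]\label{thm:main}
For all $n_s,n_r,n_d\ge1$ and $a>0$, an unordered eigenvalue of $\tH^\dag\bL\tH$ has the p.d.f.
\begin{align}\label{eq:main}
f_\lambda(\lambda)=\frac{2\mathcal{K}e^{-a\lambda}}{s}
\sum_{l=1}^q\sum_{k=q-s+1}^q\sum_{i=0}^{q+n_s-l}
&\frac{\binom{q+n_s-l}{i}a^{q+n_s-l-i}}{\Gamma(n_s-q+k)}\nonumber\\
&\times\lambda^{(2n_s+2k+p-q-i-3)/2}K_{p+q-i-1}\big(2\sqrt\lambda\big)\,G_{l,k}
\end{align}
on $\lambda>0$, where $G_{l,k}$ is the $(l,k)$ cofactor of the $q\times q$ matrix $\mathbf{G}$ with entries
\begin{align}\label{eq:G}
\{\mathbf{G}\}_{l,k}=a^{q-p-l-k+1}\,\Gamma(p-q+l+k-1)\,U(p-q+l+k-1,\,p+q,\,1/a).
\end{align}
Here $K_\nu$ and $U$ are the modified Bessel and confluent hypergeometric functions of the second kind.
\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

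The averaging uses Andr\'eief's identity and the same two scalar integrals as \cite{Jin10}. We stay in the variables $t_i$ throughout, so the joint p.d.f.\ of the $\beta_i$ in \cite[Lemma 2]{Jin10} is not needed. The argument also gives the Rayleigh product density \cite[Corollary 2]{Jin10} without taking a limit.

\begin{corollary}
If $\bL$ is replaced by $\diag(t_1,\ldots,t_q)$, the unordered eigenvalue p.d.f.\ becomes
\begin{align}
\frac{2\mathcal{K}}s\sum_{l=1}^q\sum_{k=q-s+1}^q
\frac{\lambda^{(n_s+2k+p+l-2q-3)/2}}{\Gamma(n_s-q+k)}K_{p-n_s+l-1}\big(2\sqrt\lambda\big)\,\bar G_{l,k},
\end{align}
where $\bar G_{l,k}$ are the cofactors of the $q\times q$ matrix with entries $\Gamma(p-q+l+k-1)$.
\end{corollary}
\begin{IEEEproof}
Set $a=0$ in Appendix \ref{app:main}. The integral in (\ref{eq:gram}) equals $\Gamma(p-q+l+k-1)$, and only the term $i=q+n_s-l$ remains in (\ref{eq:b}).
\end{IEEEproof}

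\section{Ergodic Capacity Analysis}\label{sec:cap}

Together, (\ref{eq:cap1}) and (\ref{eq:main}) give the exact capacity formula of \cite[Section IV-A]{Jin10},
\begin{align}
C(\rho)=\mathcal{K}\sum_{l=1}^q\sum_{k=q-s+1}^q\sum_{i=0}^{q+n_s-l}
\frac{\binom{q+n_s-l}{i}a^{q+n_s-l-i}}{\Gamma(n_s-q+k)}\,G_{l,k}\,\mathcal{J}_{i,k},
\end{align}
in which
\begin{align}
\mathcal{J}_{i,k}=\int_0^\infty\log_2\left(1+\frac{\rho a}{n_s}\lambda\right)e^{-a\lambda}
\lambda^{(2n_s+2k+p-q-i-3)/2}K_{p+q-i-1}\big(2\sqrt\lambda\big)\,d\lambda .
\end{align}
This holds for every antenna configuration, source power and relay gain. The high signal-to-noise ratio expansions and the capacity bounds in \cite{Jin10} are separate results, which we do not revisit.

\section{Conclusions}\label{sec:conc}

We have rederived the exact eigenvalue p.d.f.\ and ergodic capacity of the AF MIMO dual-hop channel by one argument valid in all dimensions. The eigenvalue distribution theory of correlated Wishart matrices is replaced by the elementary identity (\ref{eq:trace}), a partial fraction expansion and the Cauchy--Binet formula. Methods based on the joint p.d.f.\ yield more, namely the correlations between eigenvalues, but the ergodic capacity does not depend on these.

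\appendices

\section{Proofs of the Random Matrix Theory Results}

\subsection{Proof of Lemma \ref{lem:trace}}\label{app:trace}

Conjugating $\bW$ by an independent Haar unitary matrix does not change its law. After conditioning on the eigenvalues, we may therefore assume that $\bW=\bQ^\dag\diag(\gamma_1,\ldots,\gamma_n)\bQ$, with fixed real $\gamma_i$ and Haar unitary $\bQ$.

Let $S_m=\{w\in[0,1]^m:\sum_j w_j=1\}$, with the measure $dw=dw_1\cdots dw_{m-1}$ (a unit mass if $m=1$). The first column of $\bQ$ is distributed as a normalized i.i.d.\ complex Gaussian vector. The weights $w_i=|Q_{i1}|^2$ are thus distributed as i.i.d.\ exponential variables divided by their sum, so $w$ has the constant density $(n-1)!$ on $S_n$. We have $\xi=\sum_i w_i\gamma_i$ and, by Cramer's rule,
\begin{align}
\det(\lambda\bI-\bB)=\det(\lambda\bI-\bW)\left\{(\lambda\bI-\bW)^{-1}\right\}_{1,1}
=\sum_{i=1}^n w_i\prod_{j\ne i}(\lambda-\gamma_j).
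\end{align}
This splits the right side of (\ref{eq:trace}) into $n$ terms. We show that the $i$th term equals $\varphi'(\gamma_i)$, and by symmetry it is enough to take $i=1$. For smooth $g$ and $1\le m\le n$, define
\begin{align}
I_m[g]=\int_{S_m}w_1\,g^{(m)}(w_1\gamma_1+\cdots+w_m\gamma_m)\,dw .
\end{align}
The first term is $I_n\big[\varphi(\lambda)\prod_{j=2}^n(\lambda-\gamma_j)\big]$, while $I_1[\varphi]=\varphi'(\gamma_1)$. It therefore suffices to remove the linear factors one at a time, using
\begin{align}\label{eq:peel}
I_m\big[(\lambda-\gamma_m)g\big]=I_{m-1}[g],\qquad m\ge2 .
\end{align}

To prove (\ref{eq:peel}), write $w=(rv,1-r)$ with $v\in S_{m-1}$ and $0\le r\le1$, so that $w_1\,dw=v_1r^{m-1}dr\,dv$. Then $\sum_{j\le m}w_j\gamma_j$ equals $z=\gamma_m+r(y-\gamma_m)$, where $y=\sum_{j<m}v_j\gamma_j$. By Leibniz's rule, the integral over $r$ is
\begin{align}
\int_0^1r^{m-1}\left[(z-\gamma_m)g^{(m)}(z)+m\,g^{(m-1)}(z)\right]dr
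=\int_0^1\frac{d}{dr}\left[r^mg^{(m-1)}(z)\right]dr=g^{(m-1)}(y).
\end{align}
Integrating against $v_1\,dv$ gives (\ref{eq:peel}). \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:cond}}\label{app:cond}

Write $n=n_s$ and $\chi(x)=\prod_{i=1}^q(x-\beta_i)$. Let $T$ be the linear map from polynomials in $x$ to polynomials in $\lambda$ defined by $T[x^k]=\pi_k$. Since $\pi_{k+1}'=\pi_k$ for every $k\ge0$,
\begin{align}\label{eq:shift}
\frac{d}{d\lambda}T[xg]=T[g]\qquad\text{for every polynomial }g .
\end{align}

The matrix $\bW=\tH^\dag\bL\tH$ satisfies the hypotheses of Lemma \ref{lem:trace}, because $\tH\bQ$ has the law of $\tH$ for any fixed unitary $\bQ$. Separate the first column by writing $\tH=[\mathbf{h}\;\,\bY]$. Then $\xi=\mathbf{h}^\dag\bL\mathbf{h}$ and $\bB=\bY^\dag\bL\bY$ are \emph{independent}.

\subsubsection{The Diagonal Entry}
The variable $\xi=\sum_i\beta_i|h_i|^2$ is a sum of independent exponential variables. By partial fractions, its Laplace transform is
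$\prod_i(1+\beta_iz)^{-1}=\sum_i\beta_i^{q-1}\chi'(\beta_i)^{-1}(1+\beta_iz)^{-1}$.
Its p.d.f.\ is therefore
\begin{align}\label{eq:fxi}
f_\xi(\lambda)=\sum_{i=1}^q\frac{\beta_i^{q-2}}{\chi'(\beta_i)}\,e^{-\lambda/\beta_i},\qquad\lambda>0 .
\end{align}

\subsubsection{The Submatrix}
By the Cauchy--Binet formula, the principal minor of $\bB$ on an index set $J$ of size $j$ is $\sum_{|I|=j}|\det\bY_{I,J}|^2\prod_{i\in I}\beta_i$. The $j!$ terms in the expansion of $\det\bY_{I,J}$ are orthonormal random variables, so this minor has mean $j!\,e_j$. Here $e_j$ is the $j$th elementary symmetric polynomial in the $\beta_i$, with $e_j=0$ for $j>q$. There are $\binom{n-1}{j}$ such minors, and $\chi(x)=\sum_{j=0}^q(-1)^je_jx^{q-j}$. Hence
\begin{align}\label{eq:P}
\frac{E\{\det(\lambda\bI-\bB)\}}{(n-1)!}=\sum_{j=0}^{n-1}(-1)^je_j\frac{\lambda^{n-1-j}}{(n-1-j)!}=T[\chi].
\end{align}
(This expansion by minors is standard; compare \cite{Shin03}.)

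\subsubsection{Integration by Parts}
Let $\psi$ be smooth with compact support in $(0,\infty)$, and put $\varphi(\lambda)=\int_0^\lambda\psi$. Lemma \ref{lem:trace}, independence and (\ref{eq:P}) give the first equality below. The second follows from (\ref{eq:fxi}) after $n$ integrations by parts:
\begin{align}\label{eq:parts}
E\{\tr\psi(\bW)\}=\int_0^\infty\big(\varphi\,T[\chi]\big)^{(n)}f_\xi\,d\lambda
=\sum_{i=1}^q\frac{\beta_i^{q-n-2}}{\chi'(\beta_i)}\int_0^\infty\varphi\,T[\chi]\,e^{-\lambda/\beta_i}\,d\lambda .
\end{align}
There are no boundary terms, since $\varphi$ vanishes near $0$ and is constant for large $\lambda$, where the exponentials dominate all polynomials.

Let $\ell_i(x)=\chi(x)/\big((x-\beta_i)\chi'(\beta_i)\big)$ be the Lagrange basis polynomials for the nodes $\beta_i$. By (\ref{eq:shift}),
\begin{align}
-\beta_i\frac{d}{d\lambda}\left(e^{-\lambda/\beta_i}\,T[x\ell_i]\right)
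=e^{-\lambda/\beta_i}\,T[(x-\beta_i)\ell_i]=\frac{e^{-\lambda/\beta_i}\,T[\chi]}{\chi'(\beta_i)} .
\end{align}
One more integration by parts thus turns (\ref{eq:parts}) into
\begin{align}\label{eq:last}
E\{\tr\psi(\bW)\}=\int_0^\infty\psi(\lambda)\sum_{i=1}^q\beta_i^{q-n-1}e^{-\lambda/\beta_i}\,T[x\ell_i]\,d\lambda .
\end{align}
Lagrange's formula for (\ref{eq:interp}) reads $\sum_i\beta_i^{q-n-1}e^{-\lambda/\beta_i}\ell_i(x)=\sum_kc_k(\lambda)x^{k-1}$. The sum in (\ref{eq:last}) is therefore $\sum_{k=1}^qc_k(\lambda)\pi_k(\lambda)$, in which $\pi_k=0$ for $1\le k\le q-s$. Since $\psi(0)=0$, the left side of (\ref{eq:last}) is $s$ times the mean of $\psi$ at an unordered eigenvalue. These test functions determine a measure on $(0,\infty)$, which proves (\ref{eq:cond}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Write $n=n_s$ and fix $\lambda>0$. By Lemma \ref{lem:cond} and the independence of $\tH$ and $\bL$, we need only the means of the $c_k=c_k(\lambda)$. Multiplying the $i$th equation of (\ref{eq:interp}) by $(1+at_i)^{q-1}$, and using $1/\beta_i=a+1/t_i$, gives $\sum_kc_ku_k(t_i)=v(t_i)$, where
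\begin{align}
u_k(t)=t^{k-1}(1+at)^{q-k},\qquad v(t)=t^{q-n-1}(1+at)^ne^{-a\lambda-\lambda/t}.
\end{align}
Each $u_k$ is $t^{k-1}$ plus a combination of $t^k,\ldots,t^{q-1}$, so $\det[u_k(t_i)]=\Delta(t)$. By Cramer's rule, $c_k\Delta(t)$ is this determinant with $u_k$ replaced by $v$. Thus $c_k\Delta(t)^2$ is a product of two determinants.

Let $d\mu(t)=t^{p-q}e^{-t}dt$ on $(0,\infty)$. Andr\'eief's identity \cite{Andreief}, which follows by expanding both determinants, states that
\begin{align}
\int_{t_1<\cdots<t_q}\det[f_l(t_i)]\det[g_j(t_i)]\prod_{i=1}^qd\mu(t_i)=\det\left[\int f_lg_j\,d\mu\right]_{l,j=1}^q
\end{align}
whenever all products $f_lg_j$ are $\mu$-integrable. We apply it with $f_l=u_l$, $g_k=v$, and $g_j=u_j$ for $j\ne k$. Integrability holds because $e^{-\lambda/t}$ dominates any pole of $v$ at $0$. In the columns $j\ne k$, the entries are
\begin{align}\label{eq:gram}
\int u_lu_j\,d\mu=\int_0^\infty t^{p-q+l+j-2}(1+at)^{2q-l-j}e^{-t}dt=\{\mathbf{G}\}_{l,j}.
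\end{align}
Here we substituted $y=at$ and used $\Gamma(\kappa)U(\kappa,\tau,z)=\int_0^\infty y^{\kappa-1}(1+y)^{\tau-\kappa-1}e^{-zy}dy$ for $\kappa,z>0$ \cite[Eq.\ 9.211.4]{GR}. In column $k$, the entries are
\begin{align}\label{eq:b}
b_l=\int u_lv\,d\mu&=e^{-a\lambda}\int_0^\infty t^{p-n+l-2}(1+at)^{q+n-l}e^{-t-\lambda/t}dt\nonumber\\
&=2e^{-a\lambda}\sum_{i=0}^{q+n-l}\binom{q+n-l}{i}a^{q+n-l-i}\lambda^{(p+q-i-1)/2}K_{p+q-i-1}\big(2\sqrt\lambda\big),
\end{align}
by the binomial theorem and $\int_0^\infty t^{\nu-1}e^{-t-\lambda/t}dt=2\lambda^{\nu/2}K_\nu(2\sqrt\lambda)$ \cite[Eq.\ 3.471.9]{GR}. Using the density (\ref{eq:lue}) and expanding along column $k$, we obtain $E\{c_k\}=\mathcal{K}\sum_lb_lG_{l,k}$. The mean of (\ref{eq:cond}) is therefore
\begin{align}
f_\lambda(\lambda)=\frac{\mathcal{K}}s\sum_{l=1}^q\sum_{k=q-s+1}^q\frac{\lambda^{n-q+k-1}}{\Gamma(n-q+k)}\,b_l\,G_{l,k},
\end{align}
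and inserting (\ref{eq:b}) gives (\ref{eq:main}). \hfill$\blacksquare$

\end{document}
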